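\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmInt}{Theorem}
\renewcommand{\thethmInt}{\Alph{thmInt}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Small free complexes and ACM bundles]{Free complexes and arithmetically Cohen--Macaulay bundles of small rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For large $n$ and in characteristic zero, we construct finite free complexes in $n$ variables with non-zero homology of finite length and total rank less than $1.9331^n$. This lowers the base $1.9605$ obtained by Iyengar and Walker. The same bound holds for the rank of a non-split ACM bundle on every smooth hypersurface of degree greater than $4n/3$ in $\PP^{n-1}$.
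\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a regular local ring of dimension $n$ containing $\QQ$. By a theorem of Walker \cite{W}, a free resolution of a non-zero $R$-module of finite length has total rank at least $2^n$, the rank of the Koszul complex. The same bound was expected for every finite free complex with non-zero homology of finite length, until Iyengar and Walker \cite{IW} found such complexes of total rank $\binom{n+2}{n/2+1}$, for $n$ even. They asked whether a lower bound $a^n$ still holds for some $a>1$. Their examples show that any such $a$ satisfies
\[
a\leq\binom{24}{12}^{1/22}<1.9605.
\]

The question has a geometric counterpart. A vector bundle $E$ on a smooth hypersurface $X\subset\PP^{n-1}$ is \emph{arithmetically Cohen--Macaulay} (ACM) if $H^i(X,E(j))=0$ for $0<i<\dim X$ and all $j$. It is \emph{split} if it is a sum of line bundles $\mathcal{O}_X(j)$. Buchweitz, Greuel and Schreyer \cite{BGS} conjectured that a non-split ACM bundle has rank at least $2^{\lfloor (n-3)/2\rfloor}$. On an arbitrary $X$, the standard example comes from the Koszul complex and has rank $2^{n-2}$. When the degree of $X$ is large, smaller complexes give smaller bundles.

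\subsection*{The result}

We do not settle either problem: we prove no lower bound valid for all complexes or for all ACM bundles. Our contribution is a better upper bound in both. Set
\[
\alpha:=\left(\frac{13^{169}}{2^{400}\,3^{99}}\right)^{1/72}=1.93304\ldots
\]

\begin{thmInt}\label{thm:main}
Let $a>\alpha$, for instance $a=1.9331$. The following hold for all sufficiently large $n$.
\begin{itemize}
\item[{\rm(i)}] Over every Noetherian local ring of dimension $n$ containing $\QQ$, there is a bounded complex of free modules of total rank less than $a^n$ whose homology is non-zero and of finite length.
\item[{\rm(ii)}] Every smooth complex hypersurface in $\PP^{n-1}$ of degree greater than $4n/3$ carries a non-split ACM bundle of rank less than $a^n$.
\end{itemize}
\end{thmInt}

Our complexes come from two-step nilpotent Lie algebras with $n$ generators, and their total rank is the dimension of the cohomology of the Lie algebra. The examples of \cite{IW} correspond to Heisenberg algebras, and the base $1.9605$ to products of Heisenberg algebras with $22$ generators each. In such a product, every element of the center is tied to its own block of generators. We use instead Lie algebras in which these blocks overlap and grow with $n$.

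For two-step algebras the constant $\alpha$ is within $0.07\%$ of the best possible one. Indeed, none of them can give a base smaller than $2\cos(\pi/12)=1.93185\ldots$ (see Proposition \ref{prop:lower}).

\subsection*{Related works}

The bound of \cite{IW} is the best earlier one known to us. Some restriction on the characteristic is needed in Theorem \ref{thm:main}: VandeBogert \cite{V} proved the lower bound $2^n$ for all complexes over regular rings of characteristic two.

The cohomology of Heisenberg algebras was computed in \cite{San}. The Lie algebras used here are nilradicals of parabolic subalgebras of symplectic Lie algebras. Their cohomology is therefore described, as a representation, by Kostant's theorem \cite{K}, and it was studied from this point of view by Sam \cite{Sam}. What we add is an estimate for its dimension when both parameters of the family tend to infinity.

The passage from complexes to bundles is the construction of higher homotopies due to Shamash \cite{Sh} and Eisenbud \cite{E}. The lower bound for two-step algebras is an application of the Euler characteristic method of Deninger and Singhof \cite{DS} (see also \cite{T}).

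\subsection*{Plan of the paper}

Section \ref{sec:prelim} explains how a Lie algebra gives a complex and a bundle, and recalls Kostant's theorem. In Section \ref{sec:family} we introduce our Lie algebras and write the dimension of their cohomology as an explicit sum. This sum is estimated in Section \ref{sec:growth}, where Theorem \ref{thm:main} is proved.

\subsection*{Notation}

Complexes are indexed cohomologically, and $\rk$ denotes the sum of the ranks of their terms. Logarithms are natural, $0^0=1$, and
\[
h(p):=-p\log p-(1-p)\log(1-p),\qquad p\in[0,1].
\]
We will use the standard inequalities
\begin{equation}\label{eqn:binom}
\frac{e^{Mh(l/M)}}{M+1}\leq\binom{M}{l}\leq e^{Mh(l/M)}.
\end{equation}

\section{Preliminaries}\label{sec:prelim}

In this section we reduce Theorem \ref{thm:main} to the construction of Lie algebras with small cohomology.

\subsection{From Lie algebras to complexes}\label{subsec:complexes}

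By a \emph{two-step Lie algebra of type $(n,c)$} we mean a graded Lie algebra $\nn=\nn_1\oplus\nn_2$ over $\QQ$ with $\nn_2=[\nn_1,\nn_1]$, $\dim\nn_1=n$ and $\dim\nn_2=c$. We set
\[
b(\nn):=\sum_i\dim H^i(\nn,\QQ).
\]
This cohomology is computed by the Chevalley--Eilenberg complex $(\Lambda\nn^*,\partial)$. Here $\partial$ is the derivation which vanishes on $\nn_1^*$ and maps $\nn_2^*$ to $\Lambda^2\nn_1^*$ by the dual of the bracket.

Let $S=\QQ[x_1,\ldots,x_n]$ and $\mm=(x_1,\ldots,x_n)$. We give the variables \emph{internal degree} $1$, and we place $\nn_1^*$ and $\nn_2^*$ in internal degrees $-1$ and $-2$.

\begin{lem}\label{lem:complex}
Let $\nn$ be a two-step Lie algebra of type $(n,c)$. There is a bounded complex $(G,D)$ of graded free $S$-modules such that
\begin{itemize}
\item[{\rm(i)}] $D(G)\subseteq\mm G$ and $\rk G=b(\nn)$;
\item[{\rm(ii)}] the generators of $G$ have internal degrees in $[-n-2c,0]$;
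\item[{\rm(iii)}] the cohomology of $G$ has finite length and vanishes in internal degrees greater than $-n$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\theta_1,\ldots,\theta_n$ be a basis of $\nn_1^*$, and let $\eta$ be left multiplication by $\sum x_i\theta_i$ on $F:=S\otimes\Lambda\nn^*$. We have $\eta^2=0$, and $\partial\eta+\eta\partial=0$ because $\partial\theta_i=0$. Hence $(F,\partial+\eta)$ is a complex, with $F^i=S\otimes\Lambda^i\nn^*$, and its differential preserves the internal degree.

The submodules $S\otimes\Lambda\nn_1^*\otimes\Lambda^{\leq j}\nn_2^*$ are subcomplexes. The $j$-th quotient of this filtration is the Koszul complex $(S\otimes\Lambda\nn_1^*,\eta)$ tensored with $\Lambda^j\nn_2^*$. Its cohomology is $\Lambda^n\nn_1^*\otimes\Lambda^j\nn_2^*$, which sits in internal degree $-n-2j$. Thus $F$ satisfies (ii) and (iii).

Write $F$ as the direct sum of a contractible complex and a minimal complex $G$. Then
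\[
G/\mm G=H^*(F/\mm F)=H^*(\nn,\QQ),
\]
which gives (i).
\end{proof}

\subsection{From complexes to ACM bundles}\label{subsec:ACM}

The next lemma is the construction of \cite{Sh,E}, applied to a complex which need not be a resolution.

\begin{lem}\label{lem:ACM}
Let $\nn$ be a two-step Lie algebra of type $(n,c)$ with $n\geq3$. Let $X\subset\PP^{n-1}$ be a smooth complex hypersurface of degree $d>n+2c$. Then $X$ carries a non-split ACM bundle of rank at most $b(\nn)/2$.
\end{lem}

\begin{proof}
Extend scalars to $\CC$ in Lemma \ref{lem:complex}, and let $f$ be an equation of $X$. The complex $\End_S(G)$ has a finite filtration whose quotients are sums of shifts of complexes $G(e)$, with $e$ the internal degree of a generator of $G$. By (ii) and (iii), it is exact in internal degrees greater than $2c$.

Set $\sigma_0=D$. We construct endomorphisms $\sigma_j$ of $G$, of cohomological degree $1-2j$ and internal degree $jd$, such that $(\sum_j\sigma_jt^j)^2=ft$ for a central variable $t$. Suppose that $\sigma_0,\ldots,\sigma_{j-1}$ have been chosen so that $\sigma(t):=\sum_{i<j}\sigma_it^i$ satisfies
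\[
\sigma(t)^2\equiv ft-ut^j\pmod{t^{j+1}}
\]
for some $u$. Since $\sigma(t)$ commutes with $\sigma(t)^2$ and with $ft$, we have $Du=uD$. So $u$ is a cocycle of cohomological degree $2-2j$ and internal degree $jd>2c$. We can therefore write $u=D\sigma_j+\sigma_jD$, which completes the induction.

As $G$ is bounded, $\sigma_j=0$ for large $j$. Hence $\sigma:=\sum_j\sigma_j$ exchanges $G^{\mathrm{ev}}$ and $G^{\mathrm{odd}}$, and $\sigma^2=f$. Its entries lie in $\mm$: this is (i) for $\sigma_0$, while for $j\geq1$ the entries of $\sigma_j$ have degree at least $d-n-2c>0$. After adding $d\lfloor i/2\rfloor$ to the internal degrees of $G^i$, we obtain a reduced graded matrix factorization
\[
G^{\mathrm{odd}}(-d)\xrightarrow{\ \sigma\ }G^{\mathrm{ev}}\xrightarrow{\ \sigma\ }G^{\mathrm{odd}}
\]
of $f$, of size $b(\nn)/2>0$.

By \cite{E}, the module $M:=\coker(G^{\mathrm{ev}}\to G^{\mathrm{odd}})$ is a non-zero maximal Cohen--Macaulay module over $S/(f)$ without free summands. Since $X$ is smooth, the associated sheaf $E$ is an ACM vector bundle, and its rank is at most $b(\nn)/2$. Moreover $\bigoplus_jH^0(X,E(j))=M$, because $M$ has depth at least $2$. Hence $E$ is not split.
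\end{proof}

\subsection{Kostant's theorem}\label{subsec:Kostant}

Let $\mathfrak{l}\oplus\nn$ be a standard parabolic subalgebra of a complex semisimple Lie algebra, with Levi factor $\mathfrak{l}$ and nilradical $\nn$. Denote by $W$ the Weyl group, by $\rho$ the half-sum of the positive roots, and by $\Phi_{\mathfrak l}^+$ the set of positive roots of $\mathfrak{l}$. Let $W'$ be the set of $w\in W$ such that $(w\rho,\beta)>0$ for all $\beta\in\Phi_{\mathfrak l}^+$.

\begin{thm}[Kostant, \cite{K}]\label{thm:Kostant}
The $\mathfrak{l}$-module $H^*(\nn,\CC)$ is the direct sum, over $w\in W'$, of the irreducible modules of highest weight $w\rho-\rho$.
\end{thm}

The difference between $\rho$ and the half-sum of $\Phi_{\mathfrak l}^+$ is orthogonal to the roots of $\mathfrak l$. Weyl's dimension formula then gives
\begin{equation}\label{eqn:Kostant}
b(\nn)=\sum_{w\in W'}\ \prod_{\beta\in\Phi_{\mathfrak l}^+}\frac{(w\rho,\beta)}{(\rho,\beta)}.
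\end{equation}

\section{A family of two-step Lie algebras}\label{sec:family}

Fix positive integers $r$ and $m$, and set $N:=r+m$. Let $U$ be a rational vector space of dimension $r$, and let $(V,\omega)$ be a symplectic one of dimension $2m$. We consider
\[
\nn_{r,m}:=(U\otimes V)\oplus\mathrm{Sym}^2U,\qquad[u\otimes v,u'\otimes v']=\omega(v,v')\,uu',
\]
with $\mathrm{Sym}^2U$ central. This is a two-step Lie algebra of type $(2mr,r(r+1)/2)$. It is the nilradical of the parabolic subalgebra of $\mathfrak{sp}_{2N}$ with Levi factor $\mathfrak{gl}_r\oplus\mathfrak{sp}_{2m}$.

For $y=(y_1,\ldots,y_r)$, put
\[
\Delta(y):=\left|\det\big(y_i^{\,j}\big)\right|,\qquad\Delta'(y):=\left|\det\big(y_i^{\,2j+1}\big)\right|,
\]
where $1\leq i\leq r$ and $0\leq j\leq r-1$.

\begin{prop}\label{prop:sum}
We have
\[
b(\nn_{r,m})=2^r\prod_{j=0}^{r-1}\frac{(2N-2j-1)!}{j!\,(2N)!}\cdot\sum_y\Delta(y)\,\Delta'(y)\prod_{i=1}^r\binom{2N}{N+y_i},
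\]
where the sum runs over the integers $N\geq y_1>\cdots>y_r\geq-N$.
\end{prop}

The proof takes two steps.

\subsection*{Step 1: the terms of Kostant's formula}

In the usual coordinates $\rho=(N,\ldots,1)$, and $W$ acts by signed permutations. Thus the vectors $w\rho$ with $w\in W'$ are those of the form
\[
(y_1,\ldots,y_r,z_1,\ldots,z_m),\qquad y_1>\cdots>y_r,\quad z_1>\cdots>z_m>0,
\]
such that $Y:=\{|y_1|,\ldots,|y_r|\}$ and $Z:=\{z_1,\ldots,z_m\}$ partition $[N]:=\{1,\ldots,N\}$. For $T\subseteq[N]$, set
\[
\Gamma(T):=\prod_{t\in T}t\cdot\prod_{t>t'\in T}(t^2-t'^2).
\]
Then $\Gamma([l])=\prod_{j=1}^l(2j-1)!$ and $\Gamma(Y)=\Delta'(y)$. The term of \eqref{eqn:Kostant} corresponding to $w$ is
\begin{equation}\label{eqn:term}
\frac{\Delta(y)}{\prod_{j=0}^{r-1}j!}\cdot\frac{\Gamma(Z)}{\Gamma([m])}.
\end{equation}

\subsection*{Step 2: passing to the complement}

For $t\in[N]$ we have
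\[
t\prod_{t'\in[N]\setminus\{t\}}|t^2-t'^2|=t\cdot(t-1)!\,(N-t)!\cdot\frac{(N+t)!}{t!\cdot2t}=\frac{(N-t)!\,(N+t)!}{2t}.
\]
Take the product over $t\in Y$. The left-hand side becomes $\Gamma([N])/\Gamma(Z)$, multiplied by one extra factor $t^2-t'^2$ for each pair $t>t'$ in $Y$. Hence
\[
\Gamma(Z)=\frac{2^r\,\Gamma([N])\,\Gamma(Y)}{\prod_{t\in Y}(N-t)!\,(N+t)!}
=\frac{2^r\,\Gamma([N])}{((2N)!)^r}\,\Delta'(y)\prod_{i=1}^r\binom{2N}{N+y_i}.
\]
We substitute this in \eqref{eqn:term} and use
\[
\Gamma([N])/\Gamma([m])=\prod_{j=0}^{r-1}(2N-2j-1)!.
\]
This gives the required formula, with the sum restricted to those $y$ for which the $|y_i|$ are distinct and non-zero. All the other $y$ have $\Delta'(y)=0$, so Proposition \ref{prop:sum} follows.

\begin{rem}
For $r=1$ the formula reads
\[
b(\nn_{1,m})=\frac1N\sum_y|y|\binom{2N}{N+y}=\binom{2m+2}{m+1}.
\]
This is the total rank of the complexes in \cite{IW}.
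\end{rem}

\section{The growth of the cohomology}\label{sec:growth}

From now on we take $m=3r$. Then $N=4r$, and $\nn_{r,3r}$ has $6r^2$ generators.

\begin{prop}\label{prop:growth}
We have
\[
\limsup_{r\to\infty}\ b(\nn_{r,3r})^{1/(6r^2)}\leq\alpha.
\]
\end{prop}

The sum in Proposition \ref{prop:sum} has only $e^{O(r)}$ terms, so it is enough to bound each of them. To do so, we replace the monomials in the two determinants by monic polynomials adapted to the binomial weights.

\subsection*{Step 1: the choice of polynomials}

For $s\in[-1,1]$, put $p=(1+s)/2$, $q=(1-s)/2$, and
\[
\phi(s):=2p^pq^q=2e^{-h(p)}\geq1.
\]
The polynomials in the next lemma are rescaled Krawtchouk polynomials with a real parameter.

\begin{lem}\label{lem:poly}
Let $A$ be a real number and let $j$ be an integer with $0\leq j<A$. There is a monic polynomial $P_{A,j}$ of degree $j$, with the same parity as $j$, such that for all $s\in[-1,1]$
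\[
|P_{A,j}(s)|\leq\gamma(A,j)\,\phi(s)^A,\qquad\text{where}\quad\gamma(A,j):=\frac{j!}{(2A)^j}\,e^{Ah\left(\frac{j}{2A}\right)}.
\]
\end{lem}

\begin{proof}
For $j=0$ take $P_{A,0}=1$. Assume $j>0$, and consider on the disc $|z|<1$ the holomorphic function
\[
g(s,z):=(1+z)^{A(1+s)}(1-z)^{A(1-s)}=(1-z^2)^A\exp\left(As\log\frac{1+z}{1-z}\right).
\]
The coefficient of $z^j$ is a polynomial in $s$ with leading term $(2As)^j/j!$. It has the same parity as $j$, because $g(-s,-z)=g(s,z)$. Let $P_{A,j}$ be its monic multiple.

For $s\in[-1,1]$, the weighted inequality between arithmetic and geometric means gives
\[
|1+z|^{2p}\,|1-z|^{2q}\leq p^pq^q\left(|1+z|^2+|1-z|^2\right)=\phi(s)(1+|z|^2).
\]
Thus $|g(s,z)|\leq\phi(s)^A(1+|z|^2)^A$. Put $u=j/(2A)<1/2$ and apply Cauchy's estimate on the circle $|z|^2=u/(1-u)$. On this circle $|z|^{-j}(1+|z|^2)^A=e^{Ah(u)}$, which proves the lemma.
\end{proof}

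\subsection*{Step 2: a bound for each term}

Set $A:=2N/3$ and $B:=4N/3$. Then $A+B=2N$, $r-1<A$ and $2r-1<B$. Given $y$ as in Proposition \ref{prop:sum}, put $s_i:=y_i/N$. Column operations give
\[
\det\big(s_i^{\,j}\big)=\det\big(P_{A,j}(s_i)\big),\qquad\det\big(s_i^{\,2j+1}\big)=\det\big(P_{B,2j+1}(s_i)\big),
\]
where the second equality uses that the polynomials $P_{B,2j+1}$ are odd. We expand both determinants and apply Lemma \ref{lem:poly}:
\begin{align*}
\Delta(y)&\leq r!\prod_{j=0}^{r-1}N^j\gamma(A,j)\cdot\prod_{i=1}^r\phi(s_i)^A,\\
\Delta'(y)&\leq r!\prod_{j=0}^{r-1}N^{2j+1}\gamma(B,2j+1)\cdot\prod_{i=1}^r\phi(s_i)^B.
\end{align*}
On the other hand, \eqref{eqn:binom} gives $\binom{2N}{N+y_i}\leq4^N\phi(s_i)^{-2N}$. In the product of these three bounds the powers of $\phi$ cancel, so the result does not depend on $y$. Since there are at most $2^{2N+1}$ choices for $y$, Proposition \ref{prop:sum} yields
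\begin{equation}\label{eqn:bound}
b(\nn_{r,3r})\leq2^{2N+1+r}\,(r!)^2\,4^{Nr}\prod_{j=0}^{r-1}\lambda_j,
\end{equation}
where
\[
\lambda_j:=\frac{(2N-2j-1)!}{j!\,(2N)!}\,N^{3j+1}\,\gamma(A,j)\,\gamma(B,2j+1).
\]

Put $\tau_j:=(2j+1)/(2N)$, so that $0<\tau_j<1/4$. As $N/(2A)=3/4$ and $N/(2B)=3/8$, we have
\[
\lambda_j=\binom{2N}{2j+1}^{-1}\left(\frac34\right)^j\left(\frac38\right)^{2j+1}\exp\left(Ah\Big(\frac{3j}{4N}\Big)+Bh\Big(\frac{3\tau_j}{4}\Big)\right).
\]
By \eqref{eqn:binom}, the first factor is at most $(2N+1)e^{-2Nh(\tau_j)}$. The product of the next two equals $\frac{2}{\sqrt3}\left(\frac{27}{256}\right)^{N\tau_j}$. The last one is at most $e^{2Nh(3\tau_j/4)}$, because $h$ is increasing on $[0,1/2]$. Therefore
\begin{equation}\label{eqn:lambda}
\lambda_j\leq2(2N+1)\,e^{N\psi(\tau_j)},
\end{equation}
where
\[
\psi(\tau):=\tau\log\frac{27}{256}+2h\Big(\frac{3\tau}{4}\Big)-2h(\tau).
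\]

\subsection*{Step 3: the limit}

The function $\psi$ is continuous, and $\frac1N\sum_j\psi(\tau_j)$ is a Riemann sum for its integral over $[0,1/4]$. Hence \eqref{eqn:bound} and \eqref{eqn:lambda} give
\begin{equation}\label{eqn:limit}
\limsup_{r\to\infty}\frac{\log b(\nn_{r,3r})}{N^2}\leq\frac12\log2+\int_0^{1/4}\psi(\tau)\,d\tau.
\end{equation}
To evaluate the integral we use
\[
\int_0^uh(p)\,dp=\frac u2-\frac{u^2}{2}\log u+\frac{(1-u)^2}{2}\log(1-u).
\]
The three terms of $\psi$ contribute, in order,
\[
\frac1{32}\log\frac{27}{256},\qquad
\frac14-\frac3{64}\log\frac3{16}+\frac{169}{192}\log\frac{13}{16},\qquad
-\frac14-\frac18\log2-\frac9{16}\log\frac34.
\]
So the right-hand side of \eqref{eqn:limit} equals
\[
\frac{169\log13-400\log2-99\log3}{192}=\frac38\log\alpha.
\]
Since $6r^2=\frac38N^2$, this proves Proposition \ref{prop:growth}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
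Given $n\geq6$, let $r:=\lfloor\sqrt{n/6}\rfloor$. Let $\nn$ be the product of $\nn_{r,3r}$ with an abelian Lie algebra of dimension $n-6r^2=O(\sqrt n)$, placed in degree $1$. Then $\nn$ is of type $(n,c)$, with $c=r(r+1)/2\leq n/6$. By the K\"unneth formula and Proposition \ref{prop:growth},
\[
b(\nn)=2^{n-6r^2}\,b(\nn_{r,3r})<a^n
\]
for all large $n$. Since $n+2c\leq4n/3$, part (ii) follows from Lemma \ref{lem:ACM}.

For part (i), let $R$ be a Noetherian local ring of dimension $n$ containing $\QQ$. Map $S$ to $R$ by sending the variables to a system of parameters, and let $G$ be the complex of Lemma \ref{lem:complex}. After inverting any $x_i$, the complex $G$ becomes exact, hence contractible. So the homology of $R\otimes_SG$ is supported at the maximal ideal and has finite length. It is non-zero because $R\otimes_SG$ is a non-zero bounded minimal complex of free modules. Its total rank is $b(\nn)<a^n$.
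\end{proof}

\subsection{A lower bound for two-step algebras}

We conclude by showing how little can be gained from a different choice of two-step algebra.

\begin{prop}\label{prop:lower}
Every two-step Lie algebra $\nn$ of type $(n,c)$ satisfies
\[
b(\nn)\geq\big(2\cos\tfrac{\pi}{12}\big)^n.
\]
\end{prop}

\begin{proof}
Let $H^i_w$ be the part of $H^i(\nn,\QQ)$ of internal degree $-w$. Taking Euler characteristics in each internal degree, as in \cite{DS}, we get
\[
\sum_{i,w}(-1)^i\dim H^i_w\;t^w=(1-t)^n(1-t^2)^c.
\]
For $|t|=1$ the left-hand side has absolute value at most $b(\nn)$. For $t=e^{5\pi\sqrt{-1}/6}$ we have $|1-t|=2\cos\frac{\pi}{12}$ and $|1-t^2|=1$.
\end{proof}

Thus, if $b_n$ denotes the least value of $b(\nn)$ among two-step Lie algebras with $n$ generators, then
\[
1.9318<\liminf_{n\to\infty}b_n^{1/n}\leq\limsup_{n\to\infty}b_n^{1/n}<1.9331.
\]

\end{document}
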